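\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bV}{\mathbf V}
\newcommand{\pto}{\xrightarrow{\P}}
\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\Ave}{Ave}

\title{Orthogonal Inference without Cross-Fitting or Stability Conditions:\\
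An Out-of-Bag Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-fitting gives valid inference with nuisance learners about which little is known except their accuracy.
General results that avoid it assume that the learner is stable or has low complexity, and they cover arbitrary bagged learners only when the resamples are a vanishing fraction of the data.
We show that out-of-bag predictions need neither assumption.
For any bounded base learner, a single ensemble fitted on the full sample gives oracle inference in affine orthogonal moment equations with Lipschitz scores, provided that it satisfies the usual consistency and product-rate conditions.
The result covers average and conditional parameters, the bootstrap, every sampling fraction below one, and ensembles with as few as \(O(\log n)\) members.
For subsampling, we also express the out-of-bag score sum of the infinite ensemble as an exact mixture of hold-out sums, which gives a sub-Gaussian inequality and oracle equivalence uniformly over reporting points.
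Counterexamples show that the range of sampling fractions is the largest possible and that our bound has the right dependence on prediction error.
\end{abstract}

\section{Introduction}\label{sec:intro}

Treatment effects are now routinely estimated after adjusting for covariates by machine learning.
An orthogonal score removes the first-order bias of the adjustment, and cross-fitting keeps each observation out of the fit used in its own score \citep{dml}.
Cross-fitting requires several fits, each on part of the data.
In return, it asks only that the learner be accurate.
The general alternatives add an entropy bound or a stability rate, and both are hard to establish for a random forest grown greedily on bootstrap samples or half-samples.

A forest supplies its own held-out predictions.
The out-of-bag (OOB) prediction for an observation averages the trees whose resamples omit it \citep{breiman}.
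These predictions require no refitting, and they are commonly used in place of cross-fitted ones.
The argument for cross-fitting does not apply to them, because the OOB prediction for one observation typically depends on all the others.
There is then no training sample on which to condition.
The 401(k) application of \citet{juergens} illustrates the gap: its OOB and five-fold estimates are close, but the forests lie outside that paper's stability theory.

We prove that OOB predictions can replace cross-fitting for every bagged learner with bounded predictions.
The base learner may be greedy, discontinuous, or designed to overfit.
Theorem~\ref{thm:main} gives the oracle limit distribution and consistent standard errors under mean-square accuracy conditions on the ensemble trained on all \(n\) observations.
It applies to equal weights and to local weights, including distributional nearest neighbors (DNN).
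Theorems~\ref{thm:tail} and \ref{thm:uniform} give exponential and uniform bounds.
Proposition~\ref{prop:sharp} shows that, for subsamples of size \(m\), the guarantee holds for all base learners if and only if \(\limsup m/n<1\).

Three arguments give these results.
First, an infinite ensemble that is consistent is automatically stable at the required rate, because its Hoeffding components decay geometrically.
Second, a finite ensemble inherits this stability in distribution.
Its Monte Carlo error can be far larger than \(n^{-1/2}\), yet deleting an observation moves the \emph{law} of a prediction by only \(o(n^{-1/2})\) in Wasserstein distance.
This is what controls the covariance between two OOB scores.
Third, the ensembles obtained by deleting growing random blocks form a martingale, which turns an OOB sum into a mixture of hold-out sums.

\paragraph{Related literature}
\citet{chen} justify full-sample nuisance fits under \(o(n^{-1/2})\) leave-one-out stability.
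They verify it for subbagging with \(m=o(\sqrt n)\) and polynomially many members.
\citet{juergens} develops the local theory for DNN weights of order \(s\), and verifies its deletion condition for the average over all subsamples with \(m=o(\sqrt{ns})\).
We use the oracle DNN results of that paper.
\citet{fan} treat full-sample fits for conditional effects under entropy conditions.
All three use predictions from fits that include the scored observation.

The closest result for OOB predictions is Theorem~5 of \citet{wager}.
It concerns the average effect in a randomized experiment, where the score is linear in the predictions, and it assumes that the expected jackknife variance of the learner vanishes.
That paper verifies the assumption for forests; for infinite ensembles with \(m=o(n)\) it follows from classical \(U\)-statistic formulas.
\citet{wu} study a related design-based estimator.
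\citet{grf} use OOB predictions to center outcomes and treatments.
\citet{williams} propose OOB prediction for general debiased estimators and analyze its variation across random seeds with the data held fixed.
We are not aware of an earlier sampling theory for nonlinear orthogonal scores that allows arbitrary base learners, proportional resamples and a small number of members.

\citet{soloff} show that an infinite ensemble of bounded learners has root-mean-square deletion effect \(O(n^{-1/2})\) under proportional resampling, and that this order is sharp.
Their finite-ensemble bound reaches it with about \(n\) members.
Inference needs \(o(n^{-1/2})\), so this bound just misses.
Lemma~\ref{lem:inclusion}(a) is essentially their inequality.
We also use the pairwise cancellation of \citet{chen} and \citet{juergens}, and we adapt the dyadic decomposition of \citet{bkz}.
We do not prove accuracy of any particular forest.
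That remains a substantive requirement, with or without cross-fitting: \citet{deep} show that bootstrap forests with fixed node size can be inconsistent.

Sections~\ref{sec:setup}--\ref{sec:results} give the setting, conditions and main results.
Section~\ref{sec:applications} treats average and conditional effects, and Section~\ref{sec:limits} gives the counterexamples.
Proofs are in Appendices~\ref{app:lemmas}--\ref{app:applications}.

\section{Weighted Affine Scores}\label{sec:setup}

\subsection{The estimating equation}

Let \(W_1,\ldots,W_n\) be independent copies of an observation \(W\) in a standard Borel space.
The observation contains adjustment covariates \(V\), and we write \(\bV=(V_1,\ldots,V_n)\).
The nuisance function \(\eta_0(V)\) takes values in \(\cZ=[-1,1]^d\), after rescaling if necessary.
At a nuisance value \(z\in\cZ\), the score is
\[
 \psi(W;\theta,z)=A(W;z)\theta+H(W;z),
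\]
where \(A\) is a square matrix.
Given weights \(w_i\) and predictions \(\hat\eta_i\) of \(\eta_0(V_i)\), the estimator is
\begin{equation}\label{eq:estimator}
 \hat\theta=-\hat A^{-1}\sum_iw_iH(W_i;\hat\eta_i),\qquad
 \hat A=\sum_iw_iA(W_i;\hat\eta_i),
\end{equation}
with any fixed value when \(\hat A\) is singular.
Equal weights target a population parameter.
Weights concentrated near a value \(x\) of reporting covariates \(X\in\R^{k_x}\), a subvector of \(V\), target a conditional parameter.
In either case we denote the target by \(\theta_0\), and we put \(\psi_0(W)=\psi(W;\theta_0,\eta_0(V))\), \(A_0(W)=A(W;\eta_0(V))\) and \(H_0(W)=H(W;\eta_0(V))\).

The dimensions of \(\theta\) and \(z\) are fixed.
The law of \(W\), the dimension of \(V\) and the learners may change with \(n\).
We write \(|\cdot|\) for the Euclidean or Frobenius norm.
Positive constants \(c,C\) may change between displays and do not depend on \(n\), the base learners or the ensemble size.

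\subsection{Treatment effects}

For a binary treatment \(T\) and outcome \(Y\), the nuisance functions are the propensity \(\pi_0(V)\) and the regressions \(\mu_{0,t}(V)=\E[Y\mid T=t,V]\).
With \(z=(\mu_0,\mu_1,\pi)\), the score is \(\theta-\phi(W;z)\), where
\begin{equation}\label{eq:signal}
 \phi(W;z)=\mu_1-\mu_0+\frac{T(Y-\mu_1)}{\pi}-\frac{(1-T)(Y-\mu_0)}{1-\pi}.
\end{equation}
We assume \(\underline\pi\le\pi_0\le1-\underline\pi\) for some \(\underline\pi>0\), and clip \(\pi\) to this interval inside \eqref{eq:signal}.
Under unconfoundedness, the mean of the true signal is the average treatment effect (ATE), and its mean given \(X=x\) is the conditional average treatment effect (CATE).

\section{Bagging and Out-of-Bag Prediction}\label{sec:bagging}

The \(d\) nuisance coordinates are divided into groups, and each group is fitted by an ensemble with \(B\) members.
We call the members trees, although they can be arbitrary algorithms.
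Tree \(b\) draws a seed \(U_b\), which determines a sample size \(m_b\).
It then draws a uniformly random ordered sample \(S_b\) of \(m_b\) distinct indices from \([n]=\{1,\ldots,n\}\).
Its prediction \(h_b(v)\in\cZ\) is a measurable function of \((v,W_{S_b},U_b)\), set to zero outside the coordinates of its group.
The pairs \((U_b,S_b)\) are independent of each other and of the data.
Trees in the same group use the same function and seed distribution.
Thus coordinates may have separate resamples or share them.
A tree for an arm-specific regression simply ignores the members of its resample in the other arm.

Let \(o_{ib}=1\{i\notin S_b\}\), and let \(a_{ib}\) equal \(o_{ib}\) divided by the number of trees in the group of \(b\) that omit \(i\), with \(0/0=0\).
The full ensemble and the OOB prediction are
\begin{equation}\label{eq:oob}
 \hat\eta(v)=\frac1B\sum_bh_b(v),\qquad \hat\eta_i=\sum_ba_{ib}h_b(V_i).
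\end{equation}
From now on, \eqref{eq:estimator} uses these OOB predictions.

\begin{condition}[Resampling]\label{cond:resampling}
For a fixed \(p\in(0,1)\), every tree has \(m_b\le pn\) and \(\Var(m_b)\le n\).
\end{condition}

Subsampling with a fixed size \(m\le pn\) satisfies this condition.
For the ordinary bootstrap, let the seed record which of the \(n\) draws coincide.
Given this pattern, the distinct indices in order of appearance form a uniform ordered sample.
Their number has mean \((1-e^{-1})n+O(1)\).
By the Efron--Stein and bounded-difference inequalities, its variance is at most \(n\), and it exceeds \(2n/3\) with probability at most \(Ce^{-cn}\).
In that event, modify the tree to keep its first \(\lfloor2n/3\rfloor\) distinct indices and predict zero.
The modified ensemble satisfies Condition~\ref{cond:resampling} with \(p=2/3\).
It agrees with the original with probability at least \(1-CBe^{-cn}\), and their mean squared errors differ by an exponentially small amount.
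Theorem~\ref{thm:main} therefore applies to the bootstrap whenever \(\log B=o(n)\).

\section{Conditions for Inference}\label{sec:conditions}

\subsection{Weights, scores and oracle behavior}

The first three conditions do not involve the learner.

\begin{condition}[Weights]\label{cond:weights}
The weights are functions of \(\bV\).
There are deterministic numbers \(N\to\infty\), with \(N\le Cn\), and deterministic functions \(\kappa=\kappa_n\ge0\) such that
\[
 \E\kappa(V)\le C,\qquad \sup_v\kappa(v)\le Cn/N,\qquad
 \P\{|w_i|\le\kappa(V_i)/n\text{ for all }i\}\to1.
\]
\end{condition}

Here \(N\) is the effective sample size, and \(\kappa\) describes where predictions matter.
Equal weights have \(N=n\) and \(\kappa=1\).

\begin{condition}[Lipschitz orthogonal score]\label{cond:score}
We have \(|\theta_0|\le C\) and
\[
 |A(W;z)-A(W;z')|+|H(W;z)-H(W;z')|\le\Lambda(W)|z-z'|,\qquad \E[\Lambda(W)^2\mid V]\le C.
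\]
There are a set \(\cP\subset[d]^2\) and a function \(\vartheta\), with \(N\E[\kappa(V)|\vartheta(V)-\theta_0|^2]\le C\), such that
\begin{equation}\label{eq:orthogonal}
 \bigl|\E[\psi(W;\vartheta(v),z)-\psi(W;\vartheta(v),\eta_0(v))\mid V=v]\bigr|
 \le C\sum_{(k,l)\in\cP}|z_k-\eta_{0k}(v)|\,|z_l-\eta_{0l}(v)|.
\end{equation}
\end{condition}

In our examples \(\vartheta\equiv\theta_0\).
If a score is orthogonal only at the true conditional parameter, \(\vartheta\) is that parameter, and the restriction on it is an undersmoothing condition.

\begin{condition}[Oracle limit]\label{cond:oracle}
For a nonsingular \(\Gamma\) and a positive definite \(\Sigma\),
\[
 \sqrt N\sum_iw_i\psi_0(W_i)\dto\mathcal N(0,\Sigma),\qquad
 \sum_iw_iA_0(W_i)\pto\Gamma,\qquad \sum_i|w_i|\,|A_0(W_i)|^2=O_\P(1).
\]
\end{condition}

\subsection{Prediction accuracy}

We measure the error of the full ensemble in each coordinate by
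\[
 r_k^2=\E\int\kappa(v)\{\hat\eta(v)-\eta_0(v)\}_k^2\,P_V(\mathrm dv),\qquad r^2=\sum_kr_k^2.
\]
The expectation includes the data and the resampling.

\begin{condition}[Accuracy and ensemble size]\label{cond:accuracy}
We have \(r\to0\), \(\sqrt N\,r_kr_l\to0\) for every \((k,l)\in\cP\), and \(Np^B\le C\).
\end{condition}

The first two requirements are the mean-square forms of the consistency and product-rate conditions used with cross-fitting.
They concern only the fit on all \(n\) observations.
The third holds when \(B\ge\log N/\log(1/p)\), and it limits the share of observations that have no OOB tree.
Noisy trees may need a larger \(B\) to be accurate, since Monte Carlo error is part of \(r\).

\section{Estimation and Inference}\label{sec:results}

\subsection{Inference at a fixed target}

For an array \(y=(y_1,\ldots,y_n)\) of vectors, consider a covariance formula \(J(y)=\sum_{i,j}M_{ij}y_iy_j^\top\).
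Call it \emph{dominated} if, with probability tending to one, \(0\preceq M\preceq C\operatorname{diag}(|w_i|)\).
Examples are the sandwich formula \(N\sum_iw_i^2y_iy_i^\top\) and the DNN jackknife in Section~\ref{sec:applications}.
Put \(\hat\psi_i=\psi(W_i;\hat\theta,\hat\eta_i)\).

\begin{theorem}[Out-of-bag inference]\label{thm:main}
Suppose Conditions~\ref{cond:resampling} and \ref{cond:weights}--\ref{cond:accuracy} hold.
Then, for arbitrary base learners,
\[
 \sqrt N(\hat\theta-\theta_0)=-\Gamma^{-1}\sqrt N\sum_iw_i\psi_0(W_i)+o_\P(1)
 \dto\mathcal N(0,\Omega),\qquad \Omega=\Gamma^{-1}\Sigma\Gamma^{-\top}.
\]
If \(J\) is dominated and \(J(\psi_0)\pto\Sigma\), then \(\hat A^{-1}J(\hat\psi)\hat A^{-\top}\pto\Omega\).
The resulting normal intervals and Wald tests are asymptotically exact.
\end{theorem}

The main step is a finite-sample bound for the centered part of the score error.
Call a measurable real function \(f(W,z)\) a \emph{centered increment} with modulus \(\Lambda\) if \(\E[\Lambda^2\mid V]\le C\) and, for all \(z,z'\in\cZ\),
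\[
 f(W,\eta_0(V))=0,\qquad \E[f(W,z)\mid V]=0,\qquad |f(W,z)-f(W,z')|\le\Lambda(W)|z-z'|.
\]
Let \(\omega(t)=t\log(e+1/t)\), with \(\omega(0)=0\).
This function is increasing and concave.

\begin{proposition}[Centered out-of-bag sums]\label{prop:centered}
Suppose Conditions~\ref{cond:resampling} and \ref{cond:weights} hold, with \(|w_i|\le\kappa(V_i)/n\) almost surely.
For every centered increment, every \(B\ge1\) and every \(n\ge n_0(p)\),
\begin{equation}\label{eq:centered}
 N\,\E\Bigl\{\sum_iw_if(W_i,\hat\eta_i)\Bigr\}^2\le C\bigl\{\omega(r^2+n^{-1})+B^{-1/(d+3)}\bigr\}.
\end{equation}
\end{proposition}

Predictions from an independent training sample would give the bound \(Cr^2\).
OOB prediction thus costs a factor \(\log(1/r)\) and a term that vanishes as \(B\to\infty\), however slowly.
A direct comparison of the finite and infinite ensembles would instead give a term of order \(N/B\).

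\subsection{A hold-out representation}

Uniform results require tail bounds.
For the rest of this section, let the sizes \(m_b\le pn\) be deterministic.
Fix an integer \(n_*\) with \(2\le n_*\le(1-p)n\), and put \(K=n/n_*\).
For \(|I|\le n_*\), let \(\bar\eta^{-I}\) be the infinite ensemble whose samples are drawn from \([n]\setminus I\), with the same sizes.
That is, we average over seeds and samples with the data fixed.
Then \(\bar\eta_i=\bar\eta^{-\{i\}}(V_i)\) is the limit of \(\hat\eta_i\) as \(B\to\infty\).
Define
\[
 e_{ik}^2=\Ave_{I\ni i,\ |I|=n_*}\{\bar\eta^{-I}(V_i)-\eta_0(V_i)\}_k^2,\qquad e_i^2=\sum_ke_{ik}^2,
\]
where \(\Ave\) denotes a uniform average.
For integer \(K\), this is the squared error at observation \(i\) under \(K\)-fold cross-fitting, averaged over partitions.
These auxiliary fits are never computed.

\begin{theorem}[Sub-Gaussian out-of-bag sums]\label{thm:tail}
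Let \(f\) be a centered increment, put \(\bar\Lambda_i^2=\Lambda(W_i)^2+\E[\Lambda(W_i)^2\mid V_i]\), and let the weights be any functions of \(\bV\).
There is a random variable \(\zeta\ge0\), with \(\E e^{\zeta^2}\le2\), such that
\[
 \Bigl|\sum_iw_if(W_i,\bar\eta_i)\Bigr|
 \le C\zeta\sqrt K\,\log n\,\Bigl(\sum_iw_i^2\bar\Lambda_i^2e_i^2\Bigr)^{1/2},
\]
where \(C\) is absolute.
The same holds if \(f\), with a fixed modulus, and the weights also depend on the observations in a fixed set \(I^\circ\) on which the weights vanish.
\end{theorem}

Apart from the factor \(\log n\), this has the form of the self-normalized bound for \(K\)-fold cross-fitting.
It follows from the exact identity
\begin{equation}\label{eq:mixture}
 \sum_iw_if(W_i,\bar\eta_i)=\sum_{\ell=0}^L\frac n{n_\ell}\Ave_{|I|=n_\ell}\sum_{i\in I}w_if_I(W_i),
\end{equation}
where \(n_\ell=\min(2^\ell,n_*)\) and \(L=\lceil\log_2n_*\rceil\).
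Each \(f_I\) has conditional mean zero given \(V\) and uses only ensembles trained outside \(I\).
Every inner sum is therefore an ordinary hold-out sum.

\subsection{Uniform oracle equivalence}

Let \(\mathcal W\) be a list of at most \(n^C\) weight vectors, each a function of \(\bV\), with \(\sum_i|w_i|\le C\) and \(\max_i|w_i|\le C/N\).
Put
\[
 \bar r_k^2=\E\max_{w\in\mathcal W}\sum_i|w_i|e_{ik}^2+\frac{\log n}B.
\]
For integer \(K\), Jensen's inequality bounds the first term by the corresponding maximal error of the \(K\)-fold cross-fitted ensemble with the same subsample sizes.

\begin{theorem}[Uniform comparison]\label{thm:uniform}
Let \(\phi(W;z)\) have a gradient in \(z\) that is uniformly bounded and uniformly Lipschitz on \(\cZ\), and let \(\theta-\phi\) satisfy \eqref{eq:orthogonal}.
Suppose \(K\le C\) and
\begin{equation}\label{eq:uniformrates}
 \max_k\bar r_k\log^2n\to0,\qquad
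 \sqrt{N\log n}\,\Bigl\{\sum_{(k,l)\in\cP}\bar r_k\bar r_l+\frac{\log n}B\Bigr\}\to0.
\end{equation}
Then the predictions of the finite ensemble satisfy
\[
 \max_{w\in\mathcal W}\Bigl|\sum_iw_i\{\phi(W_i;\hat\eta_i)-\phi(W_i;\eta_0(V_i))\}\Bigr|
 =o_\P\bigl\{(N\log n)^{-1/2}\bigr\}.
\]
\end{theorem}

This is the order of error under which a Gaussian approximation to the oracle supremum carries over to the feasible one \citep{cck}.

\section{Average and Conditional Treatment Effects}\label{sec:applications}

In this section the law of \(W\) is fixed, and \(\E[Y^2\mid V]\le C\).
The outcome may be unbounded, although the regressions and tree predictions are bounded.
Write \(r_\pi\) for the propensity error and \(r_\mu\) for the sum of the two regression errors.

\subsection{The average effect}

\begin{corollary}[ATE]\label{cor:ate}
Let \(\hat\tau=n^{-1}\sum_i\phi(W_i;\hat\eta_i)\), and let the true signal have mean \(\tau_0\) and variance \(\sigma^2>0\).
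Suppose Condition~\ref{cond:resampling} holds, \(B\ge\log n/\log(1/p)\), \(r_\pi+r_\mu\to0\) and \(\sqrt n\,r_\pi r_\mu\to0\), with \(\kappa=1\).
Then \(\sqrt n(\hat\tau-\tau_0)\dto\mathcal N(0,\sigma^2)\), and the sample variance of the OOB signals is consistent for \(\sigma^2\).
If the known propensity is used, the only accuracy requirement is \(r_\mu\to0\).
\end{corollary}

The variance \(\sigma^2\) is the semiparametric efficiency bound.
For bootstrap forests, the lower bound on \(B\) holds when \(B\ge2.5\log n\).

\subsection{DNN localization}

Rank the observations by \(|X_i-x|\).
DNN of order \(s\) gives the observation of rank \(j\) the weight \(\binom{n-j}{s-1}/\binom ns\).
Let \(N=(\sum_iw_i^2)^{-1}\) and \(F_x(t)=\P(|X-x|\le t)\), and let \(\theta_0\) solve \(\E[\psi_0\mid X=x]=0\).
The frozen-score jackknife is
\[
 J(y)=\frac{N(n-1)}n\sum_j(\bar y^{-j}-\bar y)(\bar y^{-j}-\bar y)^\top,
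\]
where \(\bar y=\sum_iw_iy_i\) and \(\bar y^{-j}\) is the DNN average of order \(s\) without observation \(j\).

We use the following design and moment assumptions of \citet{juergens}.
\begin{enumerate}
\item[(i)] The point \(x\) is interior, \(F_x\) is continuous, and \(F_x(t)\asymp t^{k_x}\) near zero.
\item[(ii)] The means of \(A_0\) and \(H_0\) given \(X\) are \(\beta\)-H\"older near \(x\), for some \(\beta\in(0,1]\), and \(\Gamma=\E[A_0\mid X=x]\) is nonsingular.
\item[(iii)] For some order in \((2,4]\), the moments of \(A_0\) and \(H_0\) are finite, and their conditional moments given \(X\) are bounded near \(x\).
The matrix \(\Var(\psi_0\mid X=u)\) is continuous at \(u=x\), where it equals a positive definite \(\Sigma\).
\item[(iv)] The order satisfies \(s\to\infty\), \(s/n\to0\) and \(\sqrt{n/s}\,s^{-\beta/k_x}\to0\).
\end{enumerate}
Under (i)--(iv), \citet[Appendices A and B]{juergens} proves that \(N\sim2n/s\), that Condition~\ref{cond:oracle} holds, and that \(J(\psi_0)\pto\Sigma\).
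That paper also shows that \(J(y)\le C\sum_iw_iy_i^2\) for all scalar arrays, so \(J\) is dominated.

\begin{corollary}[DNN]\label{cor:dnn}
\textup{(a)} Assume \textup{(i)--(iv)} and Conditions~\ref{cond:resampling}, \ref{cond:score} and \ref{cond:accuracy}, with
\[
 \kappa(V)=5s\exp\{-sF_x(|X-x|)/2\}.
\]
Then the conclusions of Theorem~\ref{thm:main} hold for the OOB estimator with the frozen-score jackknife.

\textup{(b)} For CATE, let \(Y\) be bounded and let every propensity tree take values in \([\underline\pi,1-\underline\pi]\).
Use deterministic subsample sizes, \(K\le C\), \(s\to\infty\) and \(s/n\to0\).
Let \(\mathcal W\) contain the DNN weights at all \(x\in\R^{k_x}\), averaged over ties.
If \eqref{eq:uniformrates} holds, the OOB and true-nuisance estimators differ by \(o_\P\{(N\log n)^{-1/2}\}\), uniformly in \(x\).
\end{corollary}

Part (a) covers CATE, the residualized conditional slope and conditional local average treatment effects.
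Appendix~\ref{app:applications} checks Condition~\ref{cond:score} for each.

\section{Limits of Out-of-Bag Inference}\label{sec:limits}

Consider an experiment in which \(\varepsilon=2T-1\) and \(Y\) are independent uniform signs, independent of \(V\).
The propensity is known, and one scalar ensemble estimates both outcome regressions, which are zero.
The signal is \(\phi(W;z)=2\varepsilon(Y-z)\), so Conditions~\ref{cond:weights}--\ref{cond:oracle} hold with equal weights and \(\cP=\varnothing\).
Let \(\hat\tau\) and \(\tilde\tau\) be the OOB and oracle estimators of \(\tau_0=0\), with subsamples of deterministic size \(m<n\).

\begin{proposition}[Sharpness]\label{prop:sharp}
\textup{(a)} If \(m/n\to p\in(0,1)\), there are base learners such that, for all sufficiently fast-growing \(B\), we have \(r\to0\), \(nr^2\to\infty\) and
\[
 \liminf_{n\to\infty}\frac{n\E(\hat\tau-\tilde\tau)^2}{r^2\log(1/r^2)}\ge\frac{4p}{1-p}.
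\]
\textup{(b)} If \(m/n\to1\), however slowly, there are base learners such that, for all sufficiently fast-growing \(B\), we have \(r\to0\) but \(\sqrt n\,\hat\tau\) is not bounded in probability.
\end{proposition}

Part (a) shows that the logarithm in \eqref{eq:centered} cannot be removed.
Part (b), applied along a subsequence, shows that \(\limsup m/n<1\) is necessary in Theorem~\ref{thm:main}.

Omitting the in-bag trees is also essential, as the usual overfitting example shows.
Let \(V\) be continuous, and let a tree predict \(\varepsilon_j\) at \(V_j\) for \(j\in S_b\), and zero elsewhere.
Then \(r=0\) and the OOB estimator equals \(\tilde\tau\), whereas predictions from all trees give \(\tilde\tau-2m/n\).

\section{Conclusion}

For bagged learners with bounded predictions, one fit on the full sample is enough for orthogonal inference.
If the ensemble is accurate and each resample omits a fixed share of the data, its OOB predictions give the same first-order inference as the true nuisance functions.
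The splitting rule matters only through the accuracy that it delivers.

Some procedures remain outside these results.
The final weights must depend on covariates alone, which excludes a causal forest that splits on the OOB residuals.
Scores must be Lipschitz in the predictions.
Resamples are drawn from the whole sample, so fixed-size resampling within treatment arms would need a separate argument.
Finally, the uniform theorem is proved for subsampling, and its accuracy condition refers to ensembles trained on a fixed fraction of the data.

\appendix
\section{Technical Lemmas}\label{app:lemmas}

In Lemmas~\ref{lem:inclusion}--\ref{lem:finite}, \(q\in(0,1)\) is fixed, and constants may depend on \(q\) and \(d\).

\subsection{The effect of including one index}

Let \(S\) be a uniform subset of size \(\lambda n'\) from a set with \(n'\ge2\) elements, where \(0<\lambda\le q\).
Let \(Z\in\cZ\) be jointly distributed with \(S\), with law \(Q\).
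Write \(Q^{+j}\) and \(Q^{-j}\) for its laws given \(j\in S\) and \(j\notin S\), and put \(\nu_j=Q^{+j}-Q^{-j}\).
Then
\begin{equation}\label{eq:nu}
 Q-Q^{-j}=\lambda\nu_j,\qquad Q^{+j}-Q=(1-\lambda)\nu_j.
\end{equation}

\begin{lemma}[Inclusion bounds]\label{lem:inclusion}
\textup{(a)} Every bounded \(g\) satisfies \(\lambda\sum_j\nu_j(g)^2\le C\Var_Q(g)\).

\textup{(b)} For each integer \(\ell\ge1\), there are \(x_j,y_j\ge0\) such that
\[
 |\nu_j(g)|\le x_j\Var_Q(g)^{1/2}+y_j\Lip(g)
\]
for all Lipschitz \(g\) on \(\cZ\), with \(\lambda\sum_jx_j^2\le C2^{d\ell}\) and \(\lambda\sum_jy_j^2\le C\ell4^{-\ell}\).
\end{lemma}

\begin{proof}
Put \(\iota_j=1\{j\in S\}\).
The covariance matrix of these indicators has operator norm \(\lambda(1-\lambda)n'/(n'-1)\).
By Cauchy--Schwarz, \(\sum_j\Cov(g(Z),\iota_j)^2\) is at most this norm times \(\Var_Q(g)\).
Since \(\Cov(g(Z),\iota_j)=\lambda(1-\lambda)\nu_j(g)\), part (a) follows.

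For (b), let \(\mathcal E_k\) be the dyadic partition of \(\cZ\) into \(2^{dk}\) cubes, with \(Q\)-null cubes discarded.
These cubes are also \(\nu_j\)-null.
Put \(t_{jk}=\sum_{E\in\mathcal E_k}|\nu_j(E)|\).
We first show that
\begin{equation}\label{eq:entropy}
 \lambda\sum_jt_{jk}^2\le Ck,
\end{equation}
using an entropy inequality of the kind in \citet{cll}.
Fix \(E\in\mathcal E_k\).
Let \(L_j\) be the likelihood ratio of the law of \(\iota_j\) given \(Z\in E\) to its unconditional law, and let \(\mathrm{KL}_j(E)\) be the corresponding relative entropy.
Each \(L_j\) is a monotone function on \(\{0,1\}\), and \(\E L_j(\iota_j)=1\).
The indicators are negatively associated \citep{joag}.
Hence a product of those \(L_j(\iota_j)\) that are monotone in the same direction has mean at most one.
Splitting the indices by direction and applying Cauchy--Schwarz gives \(\E\prod_jL_j(\iota_j)^{1/2}\le1\).
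Restricting this expectation to \(Z\in E\) and applying Jensen's inequality gives
\[
 \sum_j\mathrm{KL}_j(E)\le2\log\{1/Q(E)\}.
\]
Average over \(E\) with weights \(Q(E)\).
The right side becomes at most \(2dk\log2\).
The \(j\)th term on the left becomes the mutual information between \(\iota_j\) and the cube containing \(Z\).
By Pinsker's inequality and \eqref{eq:nu}, this is at least \(\lambda(1-\lambda)^2t_{jk}^2/2\).
This proves \eqref{eq:entropy}.

Let \(g_k=\E_Q[g\mid\mathcal E_k]\).
On a set of full \(Q\)-measure, \(g_k\to g\) uniformly and \(|g_k-g_{k-1}|\le C2^{-k}\Lip(g)\).
Since \(\nu_j\) has total mass zero, the expansion \(g=g_\ell+\sum_{k>\ell}(g_k-g_{k-1})\) gives the stated inequality with
\[
 x_j^2=\sum_{E\in\mathcal E_\ell}\nu_j(E)^2/Q(E),\qquad y_j=C\sum_{k>\ell}2^{-k}t_{jk}.
\]
Part (a), applied to the indicator of each cube, bounds \(\lambda\sum_jx_j^2\).
Minkowski's inequality and \eqref{eq:entropy} bound \(\lambda\sum_jy_j^2\).
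\end{proof}

\subsection{Stability from accuracy}

\begin{lemma}[Variance controls deletion]\label{lem:ustat}
Let \(G\) be a complete \(U\)-statistic of order \(m\le qn'\) in \(n'\) i.i.d.\ observations, with a kernel taking values in \(\cZ\).
Let \(G^{-j}\) be the same statistic without observation \(j\), and put \(v=\E|G-\E G|^2\).
Then \(\sum_j\E|G-G^{-j}|^2\le C\omega(v)\).
\end{lemma}

\begin{proof}
The Hoeffding decomposition writes the variance of the kernel as \(\sum_{k=1}^m\sigma_k^2\le d\), and it gives
\[
 v=\sum_kv_k,\qquad v_k=\sigma_k^2\binom mk\Big/\binom{n'}k\le q^k\sigma_k^2.
\]
The variance of \(G^{-j}\) is likewise \(\sum_kv_kn'/(n'-k)\).
Since \(G\) is the average of the \(G^{-j}\), we obtain, as in \citet{efron},
\[
 \sum_j\E|G-G^{-j}|^2=\sum_k\frac{n'k}{n'-k}v_k\le\frac1{1-q}\sum_kkv_k.
\]
If \(v=0\), there is nothing more to prove.
Otherwise Jensen's inequality gives
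\[
 \log(1/q)\sum_kk\frac{v_k}v\le\log\sum_kq^{-k}\frac{v_k}v\le\log\frac dv,
\]
and \(v\log(d/v)\le C\omega(v)\).
\end{proof}

\subsection{Finite ensembles}

Consider at most \(dB\) pairs \((S_b,Z_b)\) as in Lemma~\ref{lem:inclusion}, on a common ground set, with fractions \(\lambda_b\le q\) and laws \(Q_b,Q_b^{\pm j},\nu_{bj}\).
Fix \(a_b\ge0\) with \(\sum_ba_b\le d\).
For a set \(\cC\) of trees, let \(D_j(\cC)\) be the Wasserstein-1 distance between the laws of \(\sum_{b\in\cC}a_bZ_b\) under \(\bigotimes_bQ_b^{+j}\) and \(\bigotimes_bQ_b^{-j}\).

\begin{lemma}[Stability in distribution]\label{lem:finite}
Let \(\cC\) contain each \(b\) independently with probability \(\lambda_b\).
Then \(\sum_j\E D_j(\cC)^2\le C\).
If also \(\max_ba_b\le C/B\), then
\[
 \sum_j\E D_j(\cC)^2\le C\sum_j\Bigl|\sum_ba_b\lambda_b\nu_{bj}(\id)\Bigr|^2+CB^{-1/(d+3)},
\]
where \(\id(z)=z\).
\end{lemma}

\begin{proof}
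For deterministic vectors \(u_b\),
\begin{equation}\label{eq:thinning}
 \E\Bigl|\sum_{b\in\cC}a_bu_b\Bigr|^2
 \le\Bigl|\sum_ba_b\lambda_bu_b\Bigr|^2+\sum_ba_b^2\lambda_b|u_b|^2
 \le2d\sum_ba_b\lambda_b|u_b|^2.
\end{equation}
Let \(x_{bj},y_{bj}\) be given by Lemma~\ref{lem:inclusion}(b).
Changing one law at a time and using Kantorovich duality gives \(D_j(\cC)\le C\sum_{b\in\cC}a_b(x_{bj}+y_{bj})\).
With \(\ell=1\), the first claim follows from \eqref{eq:thinning}.

\textit{Interpolation.}
For the second claim, fix \(j\), \(\cC\) and a 1-Lipschitz function \(F\) on \(\R^d\).
Under \(\E_t\), let the \(Z_b\) be independent with laws \(Q_b^t=(1-t)Q_b^{-j}+tQ_b^{+j}\), and put \(\bar Z=\sum_{b\in\cC}a_bZ_b\).
The product rule gives
\[
 \frac{\mathrm d}{\mathrm dt}\E_tF(\bar Z)=\sum_{b\in\cC}\nu_{bj}(F_b),\qquad
 F_b(z)=\E_tF(\bar Z-a_bZ_b+a_bz).
\]

\textit{The functions \(F_b\) are nearly linear.}
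Let \(F^\tau\) be the convolution of \(F\) with \(\mathcal N(0,\tau^2I_d)\).
Then \(|F-F^\tau|\le\tau\sqrt d\), \(|\nabla F^\tau|\le1\), and \(\nabla F^\tau\) is \(\tau^{-1}\)-Lipschitz.
Put \(u=\E_t\nabla F^\tau(\bar Z)\) and \(g_b(z)=F_b(z)-a_bu^\top z\), so that \(\Lip(g_b)\le2a_b\).
Split
\[
 g_b(z)=\bigl\{\E_tF^\tau(\bar Z-a_bZ_b+a_bz)-a_bu^\top z\bigr\}+\E_t(F-F^\tau)(\bar Z-a_bZ_b+a_bz).
\]
The first part has gradient at most \(Ca_b^2/\tau\) on \(\cZ\), so its variance is at most \(Ca_b^4/\tau^2\).
The second part is the conditional mean of \((F-F^\tau)(\bar Z)\) given \(Z_b=z\).
By independence, the variances of these conditional means sum to at most the variance of \((F-F^\tau)(\bar Z)\), which is at most \(d\tau^2\).
With \(\tau=B^{-3/4}\),
\[
 \sum_{b\in\cC}\Var_{Q_b^t}(g_b)\le C(B^{-3}\tau^{-2}+\tau^2)\le CB^{-3/2}.
\]

\textit{Summing over deleted indices.}
Since \(Q_b^t\ge\min(t,1-t)Q_b\), we have \(\Var_{Q_b}(g_b)\le\Var_{Q_b^t}(g_b)/\min(t,1-t)\).
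Apply Lemma~\ref{lem:inclusion}(b) to each \(g_b\), use Cauchy--Schwarz over \(b\), and integrate over \(t\).
The function \(\min(t,1-t)^{-1/2}\) is integrable, and the resulting bound does not depend on \(F\).
Therefore
\[
 D_j(\cC)\le\Bigl|\sum_{b\in\cC}a_b\nu_{bj}(\id)\Bigr|
 +CB^{-3/4}\Bigl(\sum_{b\in\cC}x_{bj}^2\Bigr)^{1/2}+2\sum_{b\in\cC}a_by_{bj}.
\]
Square, take expectations and sum over \(j\).
For the first term, use the first inequality in \eqref{eq:thinning} and Lemma~\ref{lem:inclusion}(a).
For the third, use the second inequality in \eqref{eq:thinning}.
This gives
\[
 \sum_j\E D_j(\cC)^2\le C\sum_j\Bigl|\sum_ba_b\lambda_b\nu_{bj}(\id)\Bigr|^2
 +C\bigl(B^{-1}+B^{-1/2}2^{d\ell}+\ell4^{-\ell}\bigr).
\]
Take the smallest \(\ell\ge1\) with \(2^\ell\ge B^{1/(2d+4)}\).
The last bracket is at most \(CB^{-1/(d+2)}\log(2B)\le CB^{-1/(d+3)}\).
\end{proof}

\begin{lemma}[Out-of-bag risk]\label{lem:risk}
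Under Conditions~\ref{cond:resampling} and \ref{cond:weights}, the errors \(\rho_k^2=\E[\kappa(V_i)\{\hat\eta_i-\eta_0(V_i)\}_k^2]\) do not depend on \(i\) and satisfy \(\rho_k^2\le C(r_k^2+n^{-1}+p^B)\).
\end{lemma}

\begin{proof}
The first claim follows from exchangeability.
Fix \(v\) and \(k\), and condition on the data.
The errors \(\{h_b(v)-\eta_0(v)\}_k\) of the trees in the relevant group are i.i.d., with some mean \(\mu\) and variance \(\sigma^2\le1\).
The full ensemble has conditional mean squared error \(\mu^2+\sigma^2/B\).
Given \(i\notin S_b\), a tree's error has some mean \(\mu_i\) and variance at most \(\sigma^2/(1-p)\).
The number \(B_i\) of such trees is binomial with success probability at least \(1-p\), so \(\P(B_i=0)\le p^B\) and \(\E[B_i^{-1};B_i\ge1]\le C/B\).
The OOB average at \(v\) therefore has conditional mean squared error at most
\[
 2\mu^2+2(\mu_i-\mu)^2+C\sigma^2/B+p^B.
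\]
The covariance matrix of \((o_{ib})_{i\le n}\) is exchangeable.
Its eigenvalues are \(\Var(m_b)/n\le1\) and, by the trace, a repeated value at most \(n/\{4(n-1)\}\).
The argument for Lemma~\ref{lem:inclusion}(a) now gives \(\sum_i(\mu_i-\mu)^2\le C\).
Averaging over the data gives \(\E(\mu_i-\mu)^2\le C/n\).
Finally, the function \(v\mapsto\sum_ba_{ib}h_b(v)\) is independent of \(V_i\), so we may integrate the bound against \(\kappa\,\mathrm dP_V\).
\end{proof}

\subsection{Two standard inequalities}

\begin{lemma}[Nested subsets]\label{lem:nested}
Let \(I\) be a uniform \(k\)-subset of a finite set, and let \(I'\) be a uniform \(k'\)-subset of \(I\).
Then \(\Var(\E[g(I)\mid I'])\le(k'/k)\Var(g(I))\) for every real \(g\).
\end{lemma}

\begin{proof}
By iteration, it suffices to take \(k'=k-1\).
Let \(n'\) be the size of the ground set and \(P\) the conditional expectation operator.
Then \(P^*P=(k\,\mathrm{Id}+\mathsf A)/\{k(n'-k+1)\}\), where \(\mathsf A\) is the adjacency matrix of the Johnson graph.
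Its eigenvalues are \((k-j)(n'-k-j)-j\), for \(0\le j\le\min(k,n'-k)\), and \(j=0\) corresponds to the constants \citep[Section~9.1]{bcn}.
On centered functions, the eigenvalues of \(P^*P\) are thus \((k-j)(n'-k-j+1)/\{k(n'-k+1)\}\le(k-1)/k\).
\end{proof}

\begin{lemma}[Self-normalization]\label{lem:self}
Let \(Y_i\) be independent, centered and square integrable, and put \(R^2=\sum_i(Y_i^2+\E Y_i^2)\).
For an absolute \(C\), we have \(\E\exp\{(\sum_iY_i)^2/(CR^2)\}\le2\), with \(0/0=0\).
\end{lemma}

\begin{proof}
Let \(Y_i'\) be independent copies, and put \(\sigma^2=\sum_i\E Y_i^2\).
With probability at least \(1/2\), both \(|\sum_iY_i'|\le2\sigma\) and \(\sum_iY_i'^2\le4\sigma^2\).
On this event, for \(t>2\), the inequality \(|\sum_iY_i|>tR\) implies
\[
 \Bigl|\sum_i(Y_i-Y_i')\Bigr|>\frac{t-2}{\sqrt8}\Bigl\{\sum_i(Y_i-Y_i')^2\Bigr\}^{1/2}.
\]
The differences are symmetric, so Hoeffding's inequality applies given their absolute values.
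Hence \(\P(|\sum_iY_i|>tR)\le4e^{-(t-2)^2/16}\), and integration gives the claim.
\end{proof}

\section{Proofs of the Results}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:centered}}

Put \(q=(1+p)/2\), and take \(n\) large enough that \(pn\le q(n-1)\le n-2\).
Write \(\xi_i=f(W_i,\hat\eta_i)\) and \(\rho^2=\sum_k\rho_k^2\).
The weights satisfy \(w_i^2\le C\kappa(V_i)/(nN)\).
Since \(\hat\eta_i\) depends on \(W_i\) only through \(V_i\), the diagonal terms satisfy \(N\sum_i\E[w_i^2\xi_i^2]\le C\rho^2\).

\textit{Separating two predictions.}
Fix \(i\ne j\).
Let \(\cD\) be generated by all seeds, all indicators \(o_{ib}\) and \(o_{jb}\), and the samples that omit both \(i\) and \(j\).
This field is independent of the data.
Given \(\cD\) and the data, the remaining randomness in \(\hat\eta_i\) comes from the trees in
\[
 \cC_{ij}=\{b:i\notin S_b,\ j\in S_b\},
\]
and that in \(\hat\eta_j\) comes from the disjoint set \(\cC_{ji}\).
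The two predictions are therefore conditionally independent.
Let \(\mathsf L_{ij}\) be the conditional law of \(\hat\eta_i\), and put \(\bar\xi_i=\int f(W_i,z)\,\mathsf L_{ij}(\mathrm dz)\).
Defining \(\bar\xi_j\) symmetrically, we have \(\E[w_iw_j\xi_i\xi_j]=\E[w_iw_j\bar\xi_i\bar\xi_j]\).

\textit{Cancellation.}
Let \(\tilde{\mathsf L}_{ij}\) be the law obtained when the trees in \(\cC_{ij}\) keep their seeds but sample from \([n]\setminus\{i,j\}\).
Put \(\tilde\xi_i=\int f(W_i,z)\,\tilde{\mathsf L}_{ij}(\mathrm dz)\), and define \(\tilde\xi_j\) symmetrically.
Given \(\cD\), \(\bV\) and all observations except \(W_j\), the weights and \(\tilde\xi_i\) are fixed, while \(\bar\xi_j\) and \(\tilde\xi_j\) have mean zero.
The same holds with \(i\) and \(j\) exchanged.
Consequently,
\[
 \E[w_iw_j\xi_i\xi_j]=\E[w_iw_j(\bar\xi_i-\tilde\xi_i)(\bar\xi_j-\tilde\xi_j)].
\]
Let \(D_{ij}\) be the Wasserstein-1 distance between \(\mathsf L_{ij}\) and \(\tilde{\mathsf L}_{ij}\).
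Then \(|\bar\xi_i-\tilde\xi_i|\le\Lambda(W_i)D_{ij}\), and \(D_{ij}\) depends on \(W_i\) only through \(V_i\).
Using \(2|ab|\le a^2+b^2\) and summing over pairs gives
\begin{equation}\label{eq:pairs}
 N\,\E\Bigl(\sum_iw_i\xi_i\Bigr)^2\le C\rho^2+\frac Cn\sum_i\E\Bigl[\kappa(V_i)\sum_{j\ne i}D_{ij}^2\Bigr].
\end{equation}

\textit{Bounding the distances.}
Fix \(i\), and condition on the data, the seeds and \((o_{ib})_b\).
The trees that omit \(i\) draw independent uniform samples from \([n]\setminus\{i\}\).
For each \(j\), such a tree belongs to \(\cC_{ij}\) independently with probability \(\lambda_b=m_b/(n-1)\le q\).
Trees outside \(\cC_{ij}\), including any with \(m_b=0\), shift both laws by the same vector.
Thus Lemma~\ref{lem:finite} applies, with \(Z_b=h_b(V_i)\), \(a_b=a_{ib}\) and \(D_{ij}=D_j(\cC_{ij})\).

Except on an event of probability at most \(de^{-cB}\), independent of the data, every group has at least \((1-p)B/2\) trees that omit \(i\).
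Use the first bound of Lemma~\ref{lem:finite} on the exceptional event and the second on its complement.
Let \(G\) be the conditional mean of \(\hat\eta_i\), and let \(G^{-j}\) be that mean when all the samples also avoid \(j\).
By \eqref{eq:nu}, \(\sum_ba_{ib}\lambda_b\nu_{bj}(\id)=G-G^{-j}\).
Therefore
\[
 \E\Bigl[\kappa(V_i)\sum_{j\ne i}D_{ij}^2\Bigr]
 \le C\,\E\Bigl[\kappa(V_i)\sum_{j\ne i}|G-G^{-j}|^2\Bigr]+CB^{-1/(d+3)}.
\]

Now condition only on \(V_i\), the seeds and \((o_{ib})_b\).
After symmetrization, the mean of each tree is a complete \(U\)-statistic in the other \(n-1\) observations.
Averaging its kernel over subsets represents it at the common order \(\lfloor pn\rfloor\).
The weights \(a_{ib}\) sum to at most one within each group.
Hence \(G\) is a \(U\)-statistic of this order with kernel in \(\cZ\), and \(G^{-j}\) is its deleted version.
By Jensen's inequality, its conditional variance is at most the conditional mean of \(|\hat\eta_i-\eta_0(V_i)|^2\).
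Lemma~\ref{lem:ustat}, concavity of \(\omega\) and \(\E\kappa\le C\) give
\[
 \E\Bigl[\kappa(V_i)\sum_{j\ne i}|G-G^{-j}|^2\Bigr]\le C\omega(\rho^2).
\]
Substitute into \eqref{eq:pairs}.
Lemma~\ref{lem:risk}, subadditivity of \(\omega\) and \(\omega(p^B)\le CB^{-1/(d+3)}\) complete the proof.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The envelope event in Condition~\ref{cond:weights} depends only on \(\bV\), and its probability tends to one.
We may therefore set the weights to zero outside it.
Write
\[
 \psi(W;\theta_0,z)-\psi_0(W)=f(W,z)+R(V,z),
\]
where \(R(V,z)\) is the conditional mean of the left side given \(V\).
Each coordinate of \(f\) is a centered increment with modulus \(C(\Lambda+\E[\Lambda\mid V])\).
Condition~\ref{cond:accuracy} implies \(B\to\infty\), so Proposition~\ref{prop:centered} gives \(\sqrt N\sum_iw_if(W_i,\hat\eta_i)=o_\P(1)\).

Because the score is affine, \(|R(v,z)|\) is at most the right side of \eqref{eq:orthogonal} plus \(C|z-\eta_0(v)|\,|\vartheta(v)-\theta_0|\).
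Cauchy--Schwarz gives
\[
 \sqrt N\,\E\sum_i|w_i|\,|R(V_i,\hat\eta_i)|\le C\sqrt N\sum_{(k,l)\in\cP}\rho_k\rho_l+C\rho.
\]
Lemma~\ref{lem:risk}, \(N\le Cn\) and \(Np^B\le C\) give \(\rho_k\le C(r_k+N^{-1/2})\), so the right side tends to zero.
Thus
\begin{equation}\label{eq:scorecomparison}
 \sqrt N\sum_iw_i\{\psi(W_i;\theta_0,\hat\eta_i)-\psi_0(W_i)\}=o_\P(1).
\end{equation}

Next, \(\sum_i|w_i|=O_\P(1)\) and
\begin{equation}\label{eq:square}
 \E\sum_i|w_i|\Lambda(W_i)^2|\hat\eta_i-\eta_0(V_i)|^2\le C\rho^2\to0.
\end{equation}
With Condition~\ref{cond:oracle}, this gives \(\hat A\pto\Gamma\) and \(\sum_i|w_i|\,|A(W_i;\hat\eta_i)|^2=O_\P(1)\).
The identity \(\hat\theta-\theta_0=-\hat A^{-1}\sum_iw_i\psi(W_i;\theta_0,\hat\eta_i)\) and \eqref{eq:scorecomparison} prove the expansion and the normal limit.

Finally,
\[
 \hat\psi_i-\psi_0(W_i)=\{\psi(W_i;\theta_0,\hat\eta_i)-\psi_0(W_i)\}+A(W_i;\hat\eta_i)(\hat\theta-\theta_0),
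\]
so \eqref{eq:square} and consistency of \(\hat\theta\) give \(\sum_i|w_i|\,|\hat\psi_i-\psi_0(W_i)|^2=o_\P(1)\).
For a unit vector \(u\), domination makes \(y\mapsto\{u^\top J(y)u\}^{1/2}\) a seminorm bounded by \((C\sum_i|w_i||y_i|^2)^{1/2}\).
Hence \(u^\top J(\hat\psi)u\pto u^\top\Sigma u\), and polarization gives \(J(\hat\psi)\pto\Sigma\).
\qed

\subsection{Proof of Theorem~\ref{thm:tail}}

\textit{The representation.}
Let \(I_\ell\) consist of the first \(n_\ell\) entries of a uniform random permutation of \([n]\).
Write \(\E^*\) for expectation over this permutation with the data fixed.
A uniform sample from the complement of a random enlargement of \(I\) is a uniform sample from the complement of \(I\).
Therefore \(\bar\eta^{-I_\ell}(v)\) is a martingale in \(\ell\) under \(\E^*\).
For \(|I|=n_\ell\) with \(\ell<L\), define
\begin{align*}
 f_I(W)&=f(W,\bar\eta^{-I}(V))-\E^*[f(W,\bar\eta^{-I_{\ell+1}}(V))\mid I_\ell=I],\\
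 \gamma_I(v)^2&=\E^*[|\bar\eta^{-I_{\ell+1}}(v)-\bar\eta^{-I}(v)|^2\mid I_\ell=I].
\end{align*}
For \(|I|=n_L=n_*\), put \(f_I(W)=f(W,\bar\eta^{-I}(V))\) and \(\gamma_I(v)=|\bar\eta^{-I}(v)-\eta_0(v)|\).
In both cases \(|f_I(W)|\le\Lambda(W)\gamma_I(V)\).
Telescoping gives
\[
 f(W_i,\bar\eta_i)=\sum_\ell\E^*[f_{I_\ell}(W_i)\mid I_0=\{i\}]=\sum_\ell\Ave_{I\ni i,\ |I|=n_\ell}f_I(W_i).
\]
A fraction \(n_\ell/n\) of the sets of size \(n_\ell\) contain \(i\), so multiplying by \(w_i\) and summing proves \eqref{eq:mixture}.

\textit{Size of the increments.}
Given \(I_\ell\), apply Lemma~\ref{lem:nested} coordinatewise to \(I_{\ell+1}\setminus I_\ell\subset I_L\setminus I_\ell\).
The ratio of their sizes is \((n_{\ell+1}-n_\ell)/(n_*-n_\ell)\le2n_\ell/n_*\).
By the martingale property,
\begin{equation}\label{eq:gamma}
 \gamma_I(v)^2\le\frac{2n_\ell}{n_*}\E^*[|\bar\eta^{-I_L}(v)-\eta_0(v)|^2\mid I_\ell=I].
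\end{equation}
This also holds for \(\ell=L\).
Put
\[
 Y_I=\sum_{i\in I}w_if_I(W_i),\qquad R_I^2=\sum_{i\in I}w_i^2\bar\Lambda_i^2\gamma_I(V_i)^2,\qquad
 \sigma^2=\sum_iw_i^2\bar\Lambda_i^2e_i^2.
\]
Averaging \eqref{eq:gamma} at \(v=V_i\) over the sets containing \(i\) gives \(\Ave_{|I|=n_\ell}R_I^2\le2n_\ell^2\sigma^2/(nn_*)\).

\textit{The tail bound.}
Condition on \(\bV\) and on the observations outside \(I\setminus I^\circ\), where \(I^\circ\) may be empty.
The nonzero summands of \(Y_I\) are then independent and centered, and \(R_I\) is at least their normalizer in Lemma~\ref{lem:self}.
Hence \(\E\exp\{Y_I^2/(CR_I^2)\}\le2\).
By convexity, \(\zeta_\ell^2=\Ave_{|I|=n_\ell}Y_I^2/(CR_I^2)\) satisfies \(\E e^{\zeta_\ell^2}\le2\).
Cauchy--Schwarz over \(I\) now gives
\[
 \frac n{n_\ell}\Bigl|\Ave_{|I|=n_\ell}Y_I\Bigr|
 \le\frac n{n_\ell}\Bigl(C\Ave_{|I|=n_\ell}R_I^2\Bigr)^{1/2}\zeta_\ell\le C\sqrt K\,\sigma\zeta_\ell.
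\]
Sum over the \(L+1\le C\log n\) levels, and let \(\zeta\) be the average of the \(\zeta_\ell\).
Convexity again gives \(\E e^{\zeta^2}\le2\).
\qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

Put \(\delta=(\log n/B)^{1/2}\) and \(\bar r=\max_k\bar r_k\), so that \(\delta\le\bar r\to0\).
Write \(\phi(W;z)-\phi(W;\eta_0(V))=f(W,z)+R(V,z)\), where \(R\) is the conditional mean given \(V\).
Then \(f\) is a centered increment with a bounded Lipschitz gradient, and \(\E[\nabla f(W,z)\mid V]=0\).
Let \(\Pi_b\) project onto the coordinates of tree \(b\), put \(\alpha_b=1-m_b/n\), and define
\[
 u_i=\sum_b\frac{o_{ib}}{\alpha_bB}\{h_b(V_i)-\Pi_b\bar\eta_i\}.
\]
Given the data, the summands are independent, centered and bounded by \(C/B\).
By Hoeffding's inequality and a union bound, with probability tending to one, \(|u_i|\le C\delta\) for all \(i\), and every OOB count is within a factor \(1\pm C\delta\) of its mean.
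On this event \(|\hat\eta_i-\bar\eta_i-u_i|\le C\delta^2\).

\textit{The mean and the infinite ensemble.}
The martingale property and Jensen's inequality give \(|\{\bar\eta_i-\eta_0(V_i)\}_k|\le e_{ik}\).
On the event above, the corresponding error of \(\hat\eta_i\) is at most \(e_{ik}+C\delta\).
Thus \eqref{eq:orthogonal} and Cauchy--Schwarz give
\[
 \max_w\sum_i|w_i|\,|R(V_i,\hat\eta_i)|=O_\P\Bigl(\sum_{(k,l)\in\cP}\bar r_k\bar r_l\Bigr).
\]
Theorem~\ref{thm:tail} and a union bound over \(\mathcal W\) give
\[
 \max_w\Bigl|\sum_iw_if(W_i,\bar\eta_i)\Bigr|=O_\P(N^{-1/2}\bar r\log^{3/2}n).
\]

\textit{Monte Carlo error.}
Put \(f_b(W,z)=\nabla f(W,z)^\top\{h_b(V)-\Pi_bz\}\) and \(Y_b=\sum_iw_io_{ib}f_b(W_i,\bar\eta_i)\).
On the same event, Taylor's formula gives, uniformly in \(w\),
\[
 \sum_iw_i\{f(W_i,\hat\eta_i)-f(W_i,\bar\eta_i)\}=\sum_b\frac{Y_b}{\alpha_bB}+O(\delta^2).
\]
Condition on \((U_b,S_b)\).
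The function \(f_b(W,z)-f_b(W,\eta_0(V))\) is a centered increment with bounded modulus that depends on \(W_{S_b}\), and the weights \(w_io_{ib}\) vanish on \(S_b\).
Apply Theorem~\ref{thm:tail} to it with \(I^\circ=S_b\).
Apply Hoeffding's inequality to \(\sum_iw_io_{ib}f_b(W_i,\eta_0(V_i))\), given also \(\bV\) and \(W_{S_b}\).
Since \(\sum_iw_i^2\le C/N\), we obtain \(\|Y_b\|_{L^t}\le C\sqrt{t/N}\log n\) for \(t\ge2\).

Given the data, the \(Y_b\) are independent and centered.
Symmetrization, Khintchine's inequality and Minkowski's inequality give
\[
 \Bigl\|\sum_b\frac{Y_b}{\alpha_bB}\Bigr\|_{L^t}
 \le\frac{C\sqrt t}B\Bigl(\sum_b\|Y_b\|_{L^t}^2\Bigr)^{1/2}\le\frac{Ct\log n}{\sqrt{NB}}.
\]
With \(t=\log n\), the maximum over \(\mathcal W\) costs only a constant, so it is \(O_\P(N^{-1/2}\delta\log^{3/2}n)\).
By \eqref{eq:uniformrates}, this term, \(\delta^2\) and the two earlier bounds are all \(o\{(N\log n)^{-1/2}\}\).
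\qed

\section{Applications and Counterexamples}\label{app:applications}

\subsection{Scores and proof of Corollary~\ref{cor:ate}}

After clipping, \eqref{eq:signal} is Lipschitz in \(z\) with modulus \(C(1+|Y|)\), and
\[
 \E[\phi(W;z)-\phi(W;\eta_0(V))\mid V]
 =(\pi-\pi_0)\Bigl\{\frac{\mu_1-\mu_{0,1}}\pi+\frac{\mu_0-\mu_{0,0}}{1-\pi}\Bigr\}.
\]
Clipping does not increase \(|\pi-\pi_0|\), so Condition~\ref{cond:score} holds with \(\vartheta\equiv\theta_0\) and with \(\cP\) pairing the propensity with each regression.
For local average treatment effects, \(A\) and \(-H\) are signals of this form with the instrument in place of \(T\), so the same argument applies under instrument overlap.
The slope score is \((T-e)^2\theta-(T-e)(Y-g)\), with true nuisance values \(e_0=\E[T\mid V]\) and \(g_0=\E[Y\mid V]\).
It has the same modulus, and its conditional mean increment is \(\theta(e-e_0)^2-(e-e_0)(g-g_0)\).

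With equal weights, the central limit theorem and the law of large numbers give Condition~\ref{cond:oracle} and consistency of the oracle sandwich formula.
Theorem~\ref{thm:main} proves Corollary~\ref{cor:ate}.
A known propensity can be absorbed into the score, in which case \(\cP=\varnothing\).
\qed

\subsection{Proof of Corollary~\ref{cor:dnn}}

For (a), only Condition~\ref{cond:weights} remains.
The variables \(F_i=F_x(|X_i-x|)\) are independent uniforms, so \(\E\kappa\le10\) and \(\kappa\le5s\le Cn/N\).
If \(\hat F\) is their empirical distribution function, then \(\hat F(t)/t\) is a reverse martingale.
Doob's inequality gives
\[
 \P\Bigl\{\sup_{1/s\le t\le1}|\hat F(t)/t-1|>1/2\Bigr\}\le4s/n\to0.
\]
Outside this event, every observation with \(F_i\ge1/s\) has rank at least \(nF_i/2\).
The first rank has weight \(s/n\), and successive weights have ratio at most \(1-(s-1)/n\).
Rank \(j\) thus has weight at most \((s/n)\exp\{-(s-1)(j-1)/n\}\).
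It follows that \(w_i\le e^{3/2}(s/n)e^{-sF_i/2}\le\kappa(V_i)/n\).
For \(F_i<1/s\), the same bound follows from \(w_i\le s/n\).

For (b), rescale the propensity interval to \([-1,1]\).
The signal is then smooth on \(\cZ\), with uniformly bounded first and second derivatives.
The weights depend on \(x\) only through the signs of the \(\binom n2\) affine functions \(|X_i-x|^2-|X_j-x|^2\).
These take \(O(n^{2k_x})\) sign patterns.
Each weight vector sums to one and has entries at most \(s/n\le C/N\), so Theorem~\ref{thm:uniform} applies.
\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let a tree with sample \(S\) predict the constant \(a\cos(un^{-1/2}\sum_{j\in S}\varepsilon_j)\), where \(0<a\le1\).
Put \(k=n-m\), \(Z_n=n^{-1/2}\sum_i\varepsilon_i\) and \(R=n^{-1/2}\sum_{i\notin S}\varepsilon_i\), and write \(\E_S\) for the average over \(S\).
For fixed \(n\), the finite ensemble and its OOB predictions converge in \(L^2\) to their infinite versions as \(B\to\infty\).
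It therefore suffices to consider the infinite ensemble, for which
\[
 \sqrt n(\hat\tau-\tilde\tau)=-2\Delta_n,\qquad
 \Delta_n=\frac1{\sqrt n}\sum_i\varepsilon_i\bar\eta_i=\frac{an}k\,\E_S[R\cos\{u(Z_n-R)\}].
\]

\textit{Part (a).}
Take \(a=1\) and first fix \(u\).
Along data sequences with \(Z_n\to z\), the central limit theorem for sampling without replacement gives \(R\dto\mathcal N((1-p)z,p(1-p))\), with bounded second moments.
Let \(Z\) be standard normal, and put \(\varrho=e^{-p(1-p)u^2/2}\).
Evaluating the Gaussian integrals shows that the full ensemble converges in law to \(\varrho\cos(puZ)\), and
\[
 \Delta_n\dto\varrho\{Z\cos(puZ)+pu\sin(puZ)\}.
\]
Gaussian integration by parts gives \(\E\{Zg(Z)-g'(Z)\}^2=\E g(Z)^2+\E g'(Z)^2\) for \(g(z)=\cos(puz)\).
Bounded convergence and Fatou's lemma then give
\[
 r^2\to\varrho^2\E\cos^2(puZ),\qquad \liminf_n\E\Delta_n^2\ge\varrho^2p^2u^2\E\sin^2(puZ).
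\]
As \(u\to\infty\), both trigonometric expectations tend to \(1/2\), and \(\log(1/\varrho^2)=p(1-p)u^2\).
Letting \(u=u_n\to\infty\) sufficiently slowly proves (a).

\textit{Part (b).}
Take \(u=(n/k)^{1/4}\to\infty\) and \(a=u^{-1/2}\), so that \(r\le a\to0\).
Direct calculation gives
\[
 \E_SR=\frac knZ_n,\qquad \E_SR^2=\frac kn\Bigl\{1+\frac{k-1}{n-1}(Z_n^2-1)\Bigr\},\qquad \E|R|^3\le C(k/n)^{3/2}.
\]
The expansion \(\cos\{u(Z_n-R)\}=\cos(uZ_n)+uR\sin(uZ_n)+O(u^2R^2)\) therefore yields
\[
 \Delta_n=a\bigl\{u\sin(uZ_n)+O_\P(1+uk/n+u^2\sqrt{k/n})\bigr\}=\sqrt u\,\sin(uZ_n)+o_\P(1).
\]
Since \(u\to\infty\) and \(u\le n^{1/4}\), we have \(\E\sin^2(uZ_n)=\{1-\cos^n(2u/\sqrt n)\}/2\to1/2\).
Thus \(\Delta_n\) is not bounded in probability, whereas \(\sqrt n\,\tilde\tau\) is.
\qed

\end{document}
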